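\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\rm T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the congruences modulo 4 for cospectral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji, Tang, Wang and Zhang proved that cospectral graphs have the same number of walks of each length modulo $4$. We give a short proof that involves no counting. The congruence is immediate modulo $2$, and it lifts to modulo $4$ because the determinant of a symmetric matrix with zero diagonal, of order divisible by $4$, is a square modulo $4$. The method also yields the closed formula
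\[\sum_{m\geq 1}(e^{\T}A^me)\,t^m\equiv 1-\frac{\det(I-tA^2)}{\det(I-tA)}\pmod 4,\]
where $A$ is the adjacency matrix and $e$ is the all-one vector. As applications, we obtain: i) a direct proof, asked for by Spier, that the characteristic polynomial of a graph modulo $4$ determines that of its complement modulo $4$; ii) the trace congruences of Ji, Tang, Wang and Zhang.
\end{abstract}

\subjclass[2020]{Primary 05C50.}
\maketitle

\noindent\textbf{Keywords:} Cospectral graphs; Walks; Walk matrix; Characteristic polynomial; Pfaffian

\section{Introduction}

Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A=A(G)$ and characteristic polynomial $\phi(G;x)=\det(xI-A)$. Graphs with equal characteristic polynomials are called \emph{cospectral}; see~\cite{CDS,DH} for background. Such graphs have equally many closed walks of each length, but the total numbers of walks may differ. For instance, $K_{1,4}$ and $C_4\cup K_1$ are cospectral, and they have $20$ and $16$ walks of length $2$, respectively.

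Ji, Tang, Wang and Zhang~\cite{JTWZ} discovered that the difference is always a multiple of $4$. They deduced that the complements of cospectral graphs have congruent characteristic polynomials modulo $4$, and settled a conjecture of Wang on the walk matrix. Spier~\cite{Sp} applied their work to the polynomial reconstruction problem. He also strengthened it, by combining their trace formula with power-sum congruences of Anni, Ghitza and Medvedovsky, and he raised the following question at the end of~\cite[Section 3]{Sp}.

\begin{prob}\label{prob}
Is there a more direct proof that $\phi(G;x)$ modulo $4$ determines the characteristic polynomial of the complement $\bar G$ modulo $4$?
\end{prob}

The aim of this paper is to derive all of these congruences from a single determinant.

\subsection{Main results}

Let $e$ be the all-one vector and $J=ee^{\T}$. The number of walks of length $m$ in $G$ is $N_m(G)=e^{\T}A^me$. Congruences between polynomials, power series or matrices are meant coefficientwise. Our main contribution is a new proof of the following theorem.

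\begin{thm}[\cite{JTWZ}, Theorem 1.5]\label{walks}
If $G$ and $H$ are cospectral, then $N_m(G)\equiv N_m(H)\pmod 4$ for every $m\geq 0$.
\end{thm}

The idea is that $I-tA-J$ is symmetric with zero diagonal. When $4\mid n$, this makes its determinant a square modulo $4$, and a square is determined modulo $4$ by its residue modulo $2$. So Theorem~\ref{walks} reduces to the same statement modulo $2$, which holds simply because $A^m$ is symmetric. The whole proof consists of Lemmas~\ref{det} and~\ref{square} and the few lines of Section~\ref{sec3}.

We also include the short deductions of the other two invariants of~\cite{JTWZ}. Put
\[W(G)=[e,Ae,\dots,A^{n-1}e],\qquad \eta(G)=2^{-\lfloor n/2\rfloor}|\det W(G)|.\]
The integer $\eta(G)$ appears in Wang's criterion~\cite{Wang} for a graph to be determined by its generalized spectrum.

\begin{thm}[\cite{JTWZ}, Theorem 1.6]\label{compl}
If $G$ and $H$ are cospectral, then $\phi(\bar G;x)\equiv\phi(\bar H;x)\pmod 4$.
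\end{thm}

\begin{thm}[\cite{JTWZ}, Theorem 1.4]\label{eta}
If $G$ and $H$ are cospectral, then $\eta(G)\equiv\eta(H)\pmod 2$.
\end{thm}

Identifying the square in our proof gives a closed formula, which appears to be new.

\begin{thm}\label{formula}
For every graph $G$ with adjacency matrix $A$, we have in $\Z[\![t]\!]$
\[\sum_{m\geq 1}N_m(G)t^m\equiv 1-\frac{\det(I-tA^2)}{\det(I-tA)}\pmod 4.\]
\end{thm}

\begin{rmk}
The proof of Theorem~\ref{walks} in~\cite{JTWZ} classifies closed walks under rotation and reversal when $m$ is a power of $2$, and reaches other $m$ by expanding traces modulo high powers of $2$. The closest earlier result is a congruence of Greaves and Yatsyna~\cite[Lemma 2.2]{GY}, who refer to Harary and Schwenk~\cite[Corollary 5a]{HS}: for $m\geq 2$,
\[\sum_{d\mid 2m}\varphi(2m/d)\Tr(A^d)+mN_m(G)\equiv 0\pmod{4m},\]
where $\varphi$ is Euler's function. Division by $m$ shows that this also implies Theorem~\ref{walks}, although we have not seen that consequence recorded. Its proof counts the closed walks fixed by each element of a dihedral group and applies Burnside's lemma. Both routes thus rest on an orbit count and require traces to a modulus that grows with $m$. Our proof needs neither. It treats all lengths at once and uses only the moduli $2$ and $4$, which is why it also answers Problem~\ref{prob}.
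\end{rmk}

\subsection{Applications}

The first application is an explicit form of Spier's result~\cite[Theorem 12]{Sp}.

\begin{cor}\label{spier}
For every graph $G$ on $n$ vertices,
\[(-1)^nx\,\phi(\bar G;-x-1)\equiv (x+n+1)\phi(G;x)-\det(xI-A^2)\pmod 4.\]
In particular, $\phi(G;x)$ modulo $4$ determines $\phi(\bar G;x)$ modulo $4$.
\end{cor}

\begin{proof}
With $t=1/x$, the standard identity~\eqref{eq:compl} below reads
\[(-1)^nx\,\phi(\bar G;-x-1)=\phi(G;x)\Big(x+n+\sum_{m\geq 1}N_m(G)x^{-m}\Big).\]
By Theorem~\ref{formula}, the sum is congruent to $1-\det(xI-A^2)/\phi(G;x)$ modulo $4$. This gives the formula. The last assertion follows since $\det(x^2I-A^2)=(-1)^n\phi(G;x)\phi(G;-x)$.
\end{proof}

Next, taking logarithms in Theorem~\ref{formula} recovers the trace congruences~\cite[Theorem 3.1 and Lemma 3.3]{JTWZ}. Our signs differ from theirs only on even terms.

\begin{cor}\label{trace}
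Let $m=2^sk\geq 1$ with $k$ odd, and put $N_{m/2}(G)=0$ if $m$ is odd. Then
\[2^{-s}\Tr(A^{2m}-A^m)\equiv N_m(G)+N_{m/2}(G)\pmod 4.\]
\end{cor}

\begin{proof}
By Theorem~\ref{formula} and Lemma~\ref{even}, we have $\det(I-tA^2)/\det(I-tA)=1-2g$, where $g\in t\Z[\![t]\!]$ and $2g\equiv\sum_{m\geq1}N_m(G)t^m\pmod 4$. Let $R$ be the ring of fractions with odd denominator. Since $2^j/j\in 4R$ for $j\geq 3$, applying $-\log$ gives
\[\sum_{m\geq 1}\Tr(A^{2m}-A^m)\frac{t^m}{m}=\sum_{j\geq 1}\frac{2^jg^j}{j}\equiv 2g+2g^2\equiv 2g(t)+2g(t^2)\pmod{4R[\![t]\!]}.\]
Compare the coefficients of $t^m$ and multiply by $k$. The right-hand side is even, so the odd factor $k$ does not change it modulo $4$.
\end{proof}

Section~\ref{sec2} contains two lemmas on determinants, and Section~\ref{sec3} proves Theorem~\ref{walks}. Theorems~\ref{compl}, \ref{eta} and~\ref{formula} are proved in Section~\ref{sec4}.

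\section{Notation and Preliminary Lemmas}\label{sec2}

For a graph $G$ with adjacency matrix $A$, write
\[\psi_G(t)=\det(I-tA)=t^n\phi(G;1/t),\qquad h_G(t)=\sum_{m\geq 0}N_m(G)t^m=e^{\T}(I-tA)^{-1}e.\]
The constant term of $\psi_G$ is $1$, so $\psi_G$ is a unit of $\Z[\![t]\!]$. The first lemma is the usual formula for a rank-one perturbation.

\begin{lem}\label{det}
For every $y\in\Z[t]$, we have $\det(I-tA+yJ)=\psi_G(t)\,(1+y\,h_G(t))$.
\end{lem}

\begin{proof}
Put $u=y(I-tA)^{-1}e$. Then $I-tA+yJ=(I-tA)(I+ue^{\T})$, and $\det(I+ue^{\T})=1+e^{\T}u$.
\end{proof}

The second lemma uses Cayley's theorem~\cite{Cay}: over a commutative ring, the determinant of a skew-symmetric matrix of even order with zero diagonal is the square of an element of the ring, namely its Pfaffian.

\begin{lem}\label{square}
Let $S$ be a symmetric $n\times n$ matrix over $\Z[t]$ with zero diagonal, where $4\mid n$. Then $\det S\equiv p^2\pmod 4$ for some $p\in\Z[t]$.
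\end{lem}

\begin{proof}
Write $S=U+U^{\T}$ with $U$ strictly upper triangular, and let $\det(U+zU^{\T})=\sum_{k=0}^na_kz^k$. Transposing shows that this equals $\det(zU+U^{\T})$, so $a_k=a_{n-k}$. As $n/2$ is even, the odd indices split into pairs $\{k,n-k\}$. Hence
\[\det S-\det(U-U^{\T})=2\sum_{k\text{ odd}}a_k\equiv 0\pmod 4,\]
and $\det(U-U^{\T})$ is a square by Cayley's theorem.
\end{proof}

\begin{rmk}
We claim no novelty for Lemma~\ref{square}. It is a form of Stickelberger's congruence for discriminants; see Auel, Biesel and Voight~\cite{ABV} for Pfaffians as square roots modulo $4$. The symmetry $a_k=a_{n-k}$ is familiar from the Alexander polynomial of a knot. What we add is the application to $I-tA-J$.
\end{rmk}

\section{Proof of Theorem~\ref{walks}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{walks}]
Both graphs have the same order $n$, which settles $m=0$. Adding an isolated vertex to each keeps them cospectral and does not change $N_m$ for $m\geq 1$, so we may assume that $4\mid n$. Put $\psi=\psi_G=\psi_H$.

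The matrix $I-tA-J$ is symmetric with zero diagonal. Thus Lemma~\ref{det} with $y=-1$ and Lemma~\ref{square} provide $p,q\in\Z[t]$ such that
\begin{equation}\label{eq:key}
\psi\,(1-h_G)\equiv p^2,\qquad \psi\,(1-h_H)\equiv q^2\pmod 4.
\end{equation}
Since $A^m$ is symmetric, the sum $N_m$ of its entries has the same parity as its trace, which depends only on the spectrum. Hence $h_G\equiv h_H\pmod 2$, and~\eqref{eq:key} gives $p^2\equiv q^2\pmod 2$. As $\mathbb{F}_2[t]$ is an integral domain, $p\equiv q\pmod 2$, and therefore $p^2\equiv q^2\pmod 4$. Cancelling the unit $\psi$ in~\eqref{eq:key}, we obtain $h_G\equiv h_H\pmod 4$.
\end{proof}

\section{Proofs of Theorems~\ref{compl}, \ref{eta} and~\ref{formula}}\label{sec4}

The first two deductions follow~\cite[Section 4]{JTWZ}. Since $A(\bar G)=J-I-A$, Lemma~\ref{det} with $y=t$ is the classical identity~\cite[Theorem 1.11]{CDS}
\begin{equation}\label{eq:compl}
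(-t)^n\phi(\bar G;-1-1/t)=\psi_G(t)\,(1+t\,h_G(t)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{compl}]
By Theorem~\ref{walks}, the right-hand side of~\eqref{eq:compl} is the same modulo $4$ for $G$ and $H$. Hence $\phi(\bar G;-x-1)\equiv\phi(\bar H;-x-1)\pmod 4$. Now replace $x$ by $-x-1$.
\end{proof}

The remaining proofs use a well-known parity fact.

\begin{lem}\label{even}
The number $N_m(G)$ is even for every $m\geq 1$.
\end{lem}

\begin{proof}
Let $v=A^ke$. Then $N_{2k+1}=v^{\T}Av$ is even, because $A$ is symmetric with zero diagonal. Also $N_{2k}=v^{\T}v\equiv e^{\T}v=N_k\pmod 2$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eta}]
Let $M(G)$ be obtained from $W(G)^{\T}W(G)=(N_{i+j}(G))_{0\leq i,j<n}$ by halving the last $2\lfloor n/2\rfloor$ rows. Then $\det M(G)=\eta(G)^2$. The entry $N_0=n$ is halved only when $n$ is even, so $M(G)$ is integral by Lemma~\ref{even}. In particular, the rational number $\eta(G)$ is an integer. Theorem~\ref{walks} gives $M(G)\equiv M(H)\pmod 2$, and so $\eta(G)^2\equiv\eta(H)^2\pmod 2$.
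\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Isolated vertices affect neither side, so assume that $4\mid n$. Put $\psi=\psi_G$ and $F=\sum_{m\geq 1}N_m(G)t^m=h_G-n$. As in~\eqref{eq:key}, there is $p\in\Z[t]$ with
\[\psi\,(1-F)\equiv p^2\pmod 4.\]
By Lemma~\ref{even}, $\psi(t)\equiv p(t)^2\equiv p(t^2)\pmod 2$. Write $\psi(t)=p(t^2)+2r(t)$. Since $r(t)+r(-t)$ has even coefficients,
\[\det(I-t^2A^2)=\psi(t)\psi(-t)\equiv p(t^2)^2\pmod 4.\]
Thus $p(t)^2\equiv\det(I-tA^2)\pmod 4$, and dividing by $\psi$ completes the proof.
\end{proof}

We close by testing Theorem~\ref{formula} on the example of~\cite{JTWZ}.

\begin{exa}
The two cospectral graphs on $9$ vertices at the end of~\cite{JTWZ} have
\[\psi(t)=1-14t^2-10t^3+37t^4+24t^5-27t^6-16t^7+4t^8+2t^9.\]
Here $p\equiv 1+t^2+t^3\pmod 2$, so $\psi-p^2\equiv 2t^5+2t^9\pmod 4$. For both graphs, therefore,
\[\sum_{m\geq 1}N_mt^m\equiv\frac{2(t^5+t^9)}{1+t^4+t^6}\equiv 2t^5+2t^{11}+\cdots\pmod 4.\]
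This agrees with the values of $N_1,\dots,N_9$ listed there. All of them are divisible by $4$ except $N_5$, which equals $5210$ for one graph and $5198$ for the other.
\end{exa}

\end{document}
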